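\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ost}{\omega_{\rm st}}

\title{Projective specializations and approximate Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give an elementary proof of Voisin's theorem that some compact K\"ahler manifolds have no projective specialization, and of its topological version. A partition of unity argument replaces semistable reduction and limit mixed Hodge structures. The proof works in every dimension $\geq 4$, which is optimal.
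\end{abstract}

\section{Introduction}

Every compact K\"ahler manifold of dimension at most $3$ can be deformed to a projective one, by Kodaira \cite{kodaira} and Lin \cite{lin}. Voisin showed in \cite{voisin} that this fails in each dimension $\geq4$. In \cite{voisinspec}, she proved that it can still fail when the projective fiber is allowed to be singular.

\begin{Defi}[\cite{voisinspec}]
A projective specialization of a compact complex manifold $X$ is a proper flat holomorphic map $\pi:\cX\to B$ to an irreducible analytic space, such that some fiber $\cX_t$ is isomorphic to $X$ and some fiber $\cX_0$ is projective.
\end{Defi}

Our purpose is to give a short proof of the following result.

\begin{theo}\label{theomain}
For every $n\geq4$, there is a compact K\"ahler manifold $X$ of dimension $n$ which has no projective specialization.
\end{theo}

For $n\geq5$, this is the main theorem of \cite{voisinspec}, where the case $n=4$ is expected but left open. With one more lemma, we also recover the topological version \cite[Theorem 0.3]{voisinspec}, again for all $n\geq4$.

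\begin{theo}\label{theotop}
The manifold $X$ can be chosen so that no compact complex manifold homeomorphic to $X$ has a projective specialization.
\end{theo}

The proofs in \cite{voisinspec} start with a semistable reduction, which makes the monodromy unipotent. A study of the automorphisms of the cohomology algebra shows that the monodromy is also semisimple, hence trivial. Steenbrink's theory of limit mixed Hodge structures \cite{steenbrink} then provides a polarizable Hodge structure on the cohomology algebra, and this is excluded by the arguments of \cite{voisin}.

We do not modify the singular fiber, and we use neither monodromy nor mixed Hodge theory. We extend the projective embedding of $\cX_0$ to a $C^\infty$ map on a neighborhood of $\cX_0$, and pull back the Fubini--Study form. On the nearby smooth fibers, this gives a closed $2$-form with rational class which is, at every point, close to a positive $(1,1)$-form. Riemann's bilinear relations are obtained by integrating pointwise relations, so they hold for this form up to a small error.

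To state this precisely, let $D$ be a disc centered at $0$ and let $D^*=D\setminus\{0\}$. By a {\it degeneration} we mean a proper flat holomorphic map $\cX\to D$ whose fibers over $D^*$ are connected complex manifolds, of dimension $n$. The space $\cX$ may be singular, and $\cX_0$ may be nonreduced. For a compact complex manifold $M$, K\"ahler or not, we denote by $H^{p,q}(M)\subset H^{p+q}(M,\C)$ the space of classes of closed $(p,q)$-forms.

\begin{theo}\label{theoriemann}
Let $\pi:\cX\to D$ be a degeneration with $\cX_0$ projective. After shrinking $D$, there is a class $h\in H^2(\cX,\Q)$ such that the alternating forms
$$q_s(a_1,a_2)=\int_{\cX_s}a_1\cup a_2\cup h^{n-1},\qquad a_1,a_2\in H^1(\cX_s,\C),$$
have the following property. Given $\delta>0$, for all sufficiently small $s\neq0$ and all $a_1,a_2\in H^{1,0}(\cX_s)$, not both zero,
\begin{equation}\label{eqriemann}
|q_s(a_1,a_2)|<\delta\,\big(i\,q_s(a_1,\bar a_1)+i\,q_s(a_2,\bar a_2)\big).
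\end{equation}
\end{theo}

On our manifold $X$, there are two classes which stay of type $(1,0)$ under deformation. For these classes we can let $\delta$ tend to $0$, and the resulting exact relation is impossible by Galois theory.

The examples are described in Section \ref{secex}, and the ideas there are not new. The manifolds are special cases of those of \cite[Section 2]{voisin}, the Galois argument is adapted from \cite[Section 1]{voisin}, and the use of the circle action is due to Deligne \cite[Section 3.1]{voisin}. We prove all that we need about them. The new ingredient is Theorem \ref{theoriemann}, which is proved in Section \ref{secmain} together with Theorem \ref{theomain}. Besides basic facts on K\"ahler manifolds and analytic spaces, these two sections use only the openness of the K\"ahler condition and Grauert's theorems on direct images. Theorem \ref{theotop} is proved in Section \ref{sectop}.

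\section{The examples}\label{secex}

\subsection{The manifold $X$}

Let $P(\xi)=\xi^4-\xi+1$. This polynomial is irreducible modulo $2$, and its irreducible factors modulo $3$ are $\xi+1$ and $\xi^3-\xi^2+\xi+1$. Its Galois group is thus transitive on the four roots and contains a $3$-cycle, so it is $2$-transitive. As $P>0$ on $\R$, we can write the roots as $\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2$.

Identify $\R[\xi]/(P)$ with $\C^2$ by $\xi\mapsto(\lambda_1,\lambda_2)$, and let $T$ be the quotient of $\C^2$ by the lattice $\Z[\xi]/(P)$. Multiplication by $\xi$ is an endomorphism $\phi$ of the complex torus $T$. Both $\phi$ and $1-\phi$ are automorphisms, because $\phi(1-\phi)(1+\phi+\phi^2)=1$. The classes of $dz_1,d\bar z_1,dz_2,d\bar z_2$ form a basis of $H^1(T,\C)$. They are eigenvectors of $\phi^*$, with the distinct eigenvalues $\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2$.

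Let $S$ be any complex torus of dimension $n-4\geq0$, and let $A=T\times T\times S$. Writing $x,y$ for the first two coordinates, define $p_1,\ldots,p_4:A\to T$ by
$$p_1=x,\qquad p_2=y,\qquad p_3=x+y,\qquad p_4=\phi(x)+y.$$
For $j\neq k$, the pair $(p_j,p_k)$ induces an automorphism of $T\times T$. Hence any two of the subtori $Z_j={\rm Ker}\,p_j$ meet transversally along $Z_0=0\times0\times S$. After blowing up $Z_0$, the proper transforms of $Z_1,\ldots,Z_4$ are smooth and disjoint. We blow them up in turn, and obtain a compact K\"ahler manifold $X$ of dimension $n$.

We identify $H^1(X,\C)$ with $H^1(A,\C)$ and put
$$L_j=p_j^*H^1(T,\C)={\rm Ker}\,\big(H^1(A,\C)\to H^1(Z_j,\C)\big),\qquad 1\leq j\leq4.$$
Let $u_1=p_1^*[dz_1]$ and $u_2=p_1^*[dz_2]$. The four pairs
$$(a_1,a_2)\in\{u_1,\bar u_1\}\times\{u_2,\bar u_2\}$$
of elements of $L_1$ will be called {\it admissible}.

\subsection{Two properties of admissible pairs}

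\begin{lemm}\label{legalois}
Let $q$ be an alternating bilinear form on $H^1(X,\C)$ which is defined over $\Q$. If $q(a_1,a_2)=0$ for one admissible pair, then the restriction of $q$ to $L_1$ is zero.
\end{lemm}

\begin{proof}
As linear forms on $H_1(T,\Q)=\Q[\xi]/(P)$, the classes of $dz_1,d\bar z_1,dz_2,d\bar z_2$ are the evaluations $w_\nu$ at the four roots $\nu$ of $P$. In the basis dual to $1,\xi,\xi^2,\xi^3$, the coordinates of $w_\nu$ are $1,\nu,\nu^2,\nu^3$. Hence $q(p_1^*w_\nu,p_1^*w_{\nu'})=R(\nu,\nu')$ for a fixed polynomial $R$ with rational coefficients. By assumption $R$ vanishes on one pair of distinct roots. By $2$-transitivity, it vanishes on all such pairs.
\end{proof}

We say that a compact complex manifold $M$ {\it has a Hodge decomposition} if $H^k(M,\C)=\bigoplus_{p+q=k}H^{p,q}(M)$ for all $k$. This is the case if $M$ is K\"ahler.

\begin{lemm}\label{lepair}
Assume that $M$ has a Hodge decomposition. Then any isomorphism of graded algebras $H^*(X,\Q)\cong H^*(M,\Q)$ sends some admissible pair into $H^{1,0}(M)$.
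\end{lemm}

\begin{proof}
All cohomology groups in this proof have complex coefficients. We first recover $L_1\cup\cdots\cup L_4$ from the algebra structure. The subalgebra of $H^*(X)$ generated by $H^1(X)$ is $H^*(A)$. Put $Q^k=H^k(X)/H^k(A)$. The proper transform of $Z_j$ has the same $H^0$ and $H^1$ as $Z_j$, so the formula for the cohomology of a blow-up \cite[Theorem 7.31]{book} gives
$$Q^2=\bigoplus_{j=0}^4H^0(Z_j),\qquad Q^3=\bigoplus_{j=0}^4H^1(Z_j).$$
The summands are embedded by pull-back to the exceptional divisors followed by the Gysin maps. By the projection formula, multiplication by $a\in H^1(X)$ thus induces the map
$$Q^2\to Q^3,\qquad (c_j)\mapsto(c_j\,a_{|Z_j}).$$
This map has rank $\leq3$ if and only if at least two of the five restrictions $a_{|Z_j}$ vanish. As $Z_0\subset Z_j$ for all $j$, this means exactly that $a\in L_1\cup\cdots\cup L_4$.

Now identify $H^*(X)$ with $H^*(M)$, and let $z\in U(1)$ act on $H^{p,q}(M)$ by $z^{p-q}$. This is an action by automorphisms of the graded algebra, so it preserves $L_1\cup\cdots\cup L_4$. Since $U(1)$ is connected, it preserves each $L_j$. In particular, $z$ acts on $L_1\oplus L_2=H^1(T)\oplus H^1(T)$ by a pair of linear maps $(g_1,g_2)$. Inside this sum,
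$$L_3=\{(w,w):w\in H^1(T)\},\qquad L_4=\{(\phi^*w,w):w\in H^1(T)\}.$$
The stability of $L_3$ gives $g_1=g_2$, and that of $L_4$ then gives $g_1\phi^*=\phi^*g_1$. As $\phi^*$ has simple eigenvalues, $u_1$ and $u_2$ are eigenvectors for the action of $U(1)$. So each $u_k$ lies in $H^{1,0}(M)$ or in $H^{0,1}(M)$, and in the second case $\bar u_k\in H^{1,0}(M)$.
\end{proof}

\section{Proof of Theorem \ref{theomain}}\label{secmain}

\subsection{Preliminary results}

In this section we prove Theorem \ref{theoriemann}. Let $\ost=i\sum dz_j\wedge d\bar z_j$ be the standard K\"ahler form of $\C^n$, and fix a norm on the space of real alternating $2$-forms on $\C^n$.

\begin{Defi}
A closed real $2$-form $\omega$ on a complex manifold of dimension $n$ is $\epsilon$-K\"ahler if every tangent space has a complex basis in which $\|\omega-\ost\|<\epsilon$.
\end{Defi}

Such a form need not be of type $(1,1)$. Let $\omega_{FS}$ be the Fubini--Study form of $\PP^N$, normalized to have integral class.

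\begin{lemm}\label{leextension}
Let $\pi:\cX\to D$ be a degeneration, and let $\iota:\cX_0\hookrightarrow\PP^N$ be a closed embedding. After shrinking $D$, there is a continuous map $f:\cX\to\PP^N$, of class $C^\infty$ over $D^*$, with the following property. Given $\epsilon>0$, the form $\omega_s=(f_{|\cX_s})^*\omega_{FS}$ is $\epsilon$-K\"ahler for all sufficiently small $s\neq0$.
\end{lemm}

\begin{proof}
Locally, $\iota$ is given by holomorphic functions on $\cX_0$, and these lift to $\cX$. So we can cover $\cX_0$ by finitely many open sets $W_j\subset\cX$ on which $\iota$ extends to holomorphic maps $f_j:W_j\to\PP^N$. As $\pi$ is proper, the $W_j$ cover $\cX$ after shrinking $D$. Let $(\chi_j)$ be a $C^\infty$ partition of unity subordinate to this cover. Here a function on $\cX$ is $C^\infty$ if it is induced by $C^\infty$ functions in local embeddings of $\cX$.

Embed $\PP^N$ as a $C^\infty$ submanifold of a real vector space, and let $r$ be a $C^\infty$ retraction of a tubular neighborhood onto $\PP^N$. The map $\sum\chi_jf_j$ agrees with $\iota$ at the points of $\cX_0$. After shrinking $D$ again, it takes values in the tubular neighborhood, and we set
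\begin{equation}\label{eqf}
f=r\circ\Big(\sum_j\chi_jf_j\Big).
\end{equation}

The forms $\omega_s$ are closed. Suppose that, for some $\epsilon>0$, the required pointwise condition fails at points $x_k\in\cX_{s_k}$, where $s_k\neq0$ and $s_k\to0$. By properness, we may assume that $x_k\to x\in\cX_0$. Write a neighborhood of $x$ in $\cX$ as the subspace of an open set of $\C^m$ defined by holomorphic equations $e_1,\ldots,e_l$. Near $x$, only the indices $j$ with $x\in W_j$ contribute to (\ref{eqf}). Extend $\pi$ and these $f_j$ holomorphically to a neighborhood of $x$ in $\C^m$. Extend the corresponding $\chi_j$ to $C^\infty$ functions, and divide them by their sum, so that $\sum\chi_j=1$ still holds. Then (\ref{eqf}) defines a $C^\infty$ extension of $f$ to a neighborhood of $x$ in $\C^m$.

We have $f_j(x)=\iota(x)$ for all these $j$, and $\sum d\chi_j=0$. Moreover $dr$ is the identity on the tangent spaces of $\PP^N$. Therefore
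$$df_x=\sum_j\chi_j(x)\,(df_j)_x.$$
The Zariski tangent space $T_x\cX_0\subset\C^m$ is the common kernel of $d\pi,de_1,\ldots,de_l$ at $x$. On this space each $(df_j)_x$ equals $d\iota_x$. Hence $df_x$ is complex linear and injective on $T_x\cX_0$.

Choose orthonormal bases of the complex subspaces $T_{x_k}\cX_{s_k}\subset\C^m$. After passing to a subsequence, they converge to a basis of a complex subspace $\Pi$ of dimension $n$. Since $d\pi,de_1,\ldots,de_l$ vanish on $T_{x_k}\cX_{s_k}$, we have $\Pi\subset T_x\cX_0$. Thus $(f^*\omega_{FS})_x$ restricts to a positive definite $(1,1)$-form on $\Pi$. Changing all the bases by one matrix in $GL_n(\C)$, we may assume that this form is $\ost$ in the limit basis. By continuity of $f^*\omega_{FS}$, the forms $\omega_{s_k}(x_k)$, written in the chosen bases, then converge to $\ost$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoriemann}]
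Take $f$ as in Lemma \ref{leextension}, and let $h=f^*[\omega_{FS}]$. Fix $\delta>0$. For a real alternating $2$-form $\omega$ on $\C^n$ and complex linear forms $\alpha_1,\alpha_2$ on $\C^n$, not both zero, consider the inequality
\begin{equation}\label{eqpoint}
|\alpha_1\wedge\alpha_2\wedge\omega^{n-1}|<\delta\,(i\alpha_1\wedge\bar\alpha_1+i\alpha_2\wedge\bar\alpha_2)\wedge\omega^{n-1},
\end{equation}
where forms of top degree are compared using the complex orientation. It holds for $\omega=\ost$, since the left side is then zero for reasons of type and the right side is positive. By homogeneity, it suffices to test (\ref{eqpoint}) on the unit sphere of pairs $(\alpha_1,\alpha_2)$, which is compact. So there is an $\epsilon>0$ such that (\ref{eqpoint}) holds for all nonzero pairs as soon as $\|\omega-\ost\|<\epsilon$.

For small $s\neq0$, the form $\omega_s$ is $\epsilon$-K\"ahler and represents $h_{|\cX_s}$. Represent $a_1,a_2$ by closed $(1,0)$-forms $\alpha_1,\alpha_2$. Then (\ref{eqpoint}) holds, with $\omega=\omega_s$, on the nonempty open set where $(\alpha_1,\alpha_2)\neq0$, and both sides vanish elsewhere. Integrating over $\cX_s$ gives (\ref{eqriemann}).
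\end{proof}

\subsection{Projective specializations of $X$}

A degeneration is a $C^\infty$ fiber bundle over $D^*$, so cohomology classes of the fibers can be transported along the positive real axis.

\begin{prop}\label{pronopair}
Let $\cX\to D$ be a degeneration with $\cX_0$ projective. Assume that for real $s>0$ we are given isomorphisms of graded algebras $H^*(X,\Q)\cong H^*(\cX_s,\Q)$, compatible with parallel transport. Then for all sufficiently small $s>0$, the space $H^{1,0}(\cX_s)$ contains no admissible pair.
\end{prop}

\begin{proof}
Otherwise one of the four admissible pairs, say $(a_1,a_2)$, lies in $H^{1,0}(\cX_s)$ for arbitrarily small $s>0$. The class $h$ of Theorem \ref{theoriemann} is defined on the total space, so its restriction to the fibers is invariant under parallel transport. The forms $q_s$, $s>0$, therefore give one and the same rational alternating form $q$ on $H^1(X,\C)$. By (\ref{eqriemann}),
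$$|q(a_1,a_2)|<\delta\,\big(i\,q(a_1,\bar a_1)+i\,q(a_2,\bar a_2)\big)\qquad\hbox{for every }\delta>0.$$
Hence $q(a_1,a_2)=0$. By Lemma \ref{legalois}, $q$ vanishes on $L_1$, and the inequality reads $0<0$.
\end{proof}

It remains to carry an admissible pair from the fiber $X$ to the fibers near $\cX_0$. As in \cite[Section 2.1]{voisinspec}, we do this by analytic continuation. We use two classical results.
\begin{itemize}
\item[(KS)] In a proper holomorphic submersion of complex manifolds, the fibers close to a K\"ahler fiber are K\"ahler \cite[Theorem 15]{KS}.
\item[(G)] If $\pi:\cX\to B$ is proper and flat and $B$ is reduced, then $R^1\pi_*\cO_\cX$ is coherent. Over an open set where $\dim H^1(\cX_b,\cO)$ is constant, it is locally free with fibers $H^1(\cX_b,\cO)$ (Grauert, see \cite[Chapter III]{BS}).
\end{itemize}
Note also that for any compact complex manifold $M$,
\begin{equation}\label{eqker}
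H^{1,0}(M)={\rm Ker}\,\big(H^1(M,\C)\to H^1(M,\cO)\big).
\end{equation}
Indeed, the map sends the class of a closed form $\theta$ to the Dolbeault class of $\theta^{0,1}$, and $\theta^{0,1}=\bar\partial g$ if and only if $\theta-dg$ has type $(1,0)$.

\begin{proof}[Proof of Theorem \ref{theomain}]
Let $X$ be the manifold of Section \ref{secex}, and suppose that $\pi:\cX\to B$ is a projective specialization of $X$, with $\cX_t\cong X$. Base change to $B_{\rm red}$ does not change the fibers, so we may assume that $B$ is reduced. Let $V$ be the set of smooth points $b$ of $B$ such that $\cX_b$ is smooth and $R^1\pi_*\cO_\cX$ is locally free at $b$. Each of these three conditions holds outside a proper closed analytic subset of $B$. Since $B$ is irreducible, $V$ is a connected manifold, dense in $B$. Moreover, every point of $B$ is the center of a holomorphic disc $D\to B$ which maps $D^*$ into $V$. (For a point outside $V$, normalize a germ of curve meeting $B\setminus V$ only at this point.)

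Apply (KS) to the family induced on such a disc centered at $t$. We get a point $t'\in V$ whose fiber is K\"ahler and diffeomorphic to $X$. Let $\widetilde V$ be the universal cover of $V$. Parallel transport from a point above $t'$ identifies the algebra $H^*(\cX_b,\Q)$ with $H^*(X,\Q)$ for every $b\in\widetilde V$. Through the map $R^1\pi_*\C\to R^1\pi_*\cO_\cX$, each class $a\in H^1(X,\C)$ then defines a holomorphic section $\sigma_a$ of the vector bundle on $\widetilde V$ induced by $R^1\pi_*\cO_\cX$.

By (KS), the fibers are K\"ahler over a nonempty open set $U\subset\widetilde V$. On $U$ we have $\dim H^1(\cX_b,\cO)=b_1(X)/2$. So by (G) and (\ref{eqker}), $\sigma_a$ vanishes at $b\in U$ if and only if $a\in H^{1,0}(\cX_b)$. By Lemma \ref{lepair}, $U$ is therefore covered by the four closed analytic subsets
$$\{\sigma_{a_1}=\sigma_{a_2}=0\}\subset\widetilde V,\qquad (a_1,a_2)\hbox{ admissible}.$$
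As $\widetilde V$ is a connected manifold, one of these subsets is all of $\widetilde V$. The corresponding classes $a_1,a_2$ have zero image in $H^1(\cX_b,\cO)$ for every $b\in\widetilde V$. By (\ref{eqker}), they lie in $H^{1,0}(\cX_b)$ for every $b\in\widetilde V$.

Finally, take a disc $D\to B$ centered at $0$ which maps $D^*$ into $V$, and lift its positive real radius to $\widetilde V$. The degeneration $\cX\times_BD\to D$ contradicts Proposition \ref{pronopair}.
\end{proof}

\section{Topological variant and further remarks}\label{sectop}

\subsection{Proof of Theorem \ref{theotop}}

Here no fiber is assumed to be K\"ahler, and we use the forms $\omega_s$ to produce holomorphic $1$-forms. The next lemma adapts a classical argument with primitive exact $(1,1)$-forms, familiar from the theory of compact complex surfaces. Related results are proved in \cite{papayanov} for Hermitian-symplectic threefolds and, using limit mixed Hodge structures, in \cite{chen} for semistable degenerations.

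\begin{lemm}\label{leh1}
For each $n\geq2$ there is an $\epsilon>0$ with the following property. Let $M$ be a compact connected complex manifold of dimension $n$ with an $\epsilon$-K\"ahler form $\omega$, and let $\Omega$ be the space of closed $(1,0)$-forms on $M$. Then the map $\Omega\to H^1(M,\R)$, $\alpha\mapsto[\alpha+\bar\alpha]$, is bijective.
\end{lemm}

\begin{proof}
Consider the following pointwise conditions.
\begin{itemize}
\item[(i)] $\omega^n>0$, and $i\alpha\wedge\bar\alpha\wedge\omega^{n-1}>0$ for every nonzero $\alpha$ of type $(1,0)$.
\item[(ii)] If $\eta\neq0$ is real of type $(1,1)$ and $\eta\wedge\omega^{n-1}=0$, then $\eta^2\wedge\omega^{n-2}<0$.
\end{itemize}
Both hold for $\ost$. For (ii), this is because the eigenvalues $c_j$ of $\eta$ have sum zero, so that $2\sum_{j<k}c_jc_k=-\sum c_j^2<0$. By compactness of the unit spheres of the $\alpha$'s and of the $\eta$'s, both conditions are open in $\omega$. So they hold everywhere on $M$ if $\epsilon$ is small enough, depending only on $n$.

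For a real $C^\infty$ function $g$, define $\Delta g$ by
$$(\Delta g)\,\omega^n=i\partial\bar\partial g\wedge\omega^{n-1}.$$
By (i), $\Delta$ has the principal symbol of a Riemannian Laplacian, so it is elliptic of index $0$. It has no term of order zero, so its kernel consists of the constants by the maximum principle. Its image thus has codimension $1$. By Stokes' formula, the image is contained in the hyperplane of functions $\psi$ with $\int_M\psi\,\omega^n=0$, and is therefore equal to it.

Represent a given class in $H^1(M,\R)$ by a closed form $\alpha+\bar\alpha$, with $\alpha$ of type $(1,0)$. Then $\partial\alpha=0$ and $d\bar\alpha=-d\alpha$, so $\eta=i\,d\alpha$ is an exact real $(1,1)$-form. As $\int_M\eta\wedge\omega^{n-1}=0$, we can solve $(\Delta g)\,\omega^n=\eta\wedge\omega^{n-1}$. Replacing $\alpha$ by $\alpha+\partial g$ does not change the given class, and replaces $\eta$ by $\eta-i\partial\bar\partial g$. So we may assume that $\eta\wedge\omega^{n-1}=0$. Stokes' formula gives $\int_M\eta^2\wedge\omega^{n-2}=0$, hence $\eta=0$ by (ii). Thus $\alpha\in\Omega$, which proves surjectivity.

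If $\alpha\in\Omega$ and $\alpha+\bar\alpha=dg$ with $g$ real, then $\alpha=\partial g$ and $\partial\bar\partial g=0$. So $g$ is constant and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theotop}]
Let $X$ be the manifold of Section \ref{secex}, and suppose that a complex manifold homeomorphic to $X$ has a projective specialization. Define $V$ as in the proof of Theorem \ref{theomain}. A disc centered at $t$ and the connectedness of $V$ show that all fibers over $V$ are homeomorphic to $X$. A disc centered at $0$ then gives a degeneration $\cX\to D$ with $\cX_0$ projective and all other fibers homeomorphic to $X$.

Let $M=\cX_s$ with $s\neq0$ small. By Lemmas \ref{leextension} and \ref{leh1}, the quotient $A'=\Omega^*/H_1(M,\Z)$ is a compact complex torus of dimension $b_1(X)/2=n$. Integration along paths defines a holomorphic map $M\to A'$ which induces an isomorphism on $H^1(\,\cdot\,,\Z)$. We now argue as in \cite[Section 2]{voisin}. The cup-product map $\bigwedge^{2n}H^1(M,\Z)\to H^{2n}(M,\Z)$ is an isomorphism, because this is true for $X$. So $M\to A'$ has degree $1$, and is bimeromorphic.

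A compact complex manifold which is bimeromorphic to a compact K\"ahler manifold has a Hodge decomposition (\cite[5.21 and 5.22]{DGMS}, combined with Hironaka's elimination of indeterminacies). Lemma \ref{lepair} thus applies to $\cX_s$ for all small $s>0$, and this contradicts Proposition \ref{pronopair}.
\end{proof}

\subsection{Further remarks}

\begin{rema}{\rm
Theorems \ref{theomain} and \ref{theotop} remain true if only the reduced space $(\cX_0)_{\rm red}$ is required to be projective. Indeed, projectivity is used only after restriction to a disc. Normalize the total space of this degeneration, make the base change $s\mapsto s^m$, where $m$ is a common multiple of the multiplicities of the components of the central fiber, and normalize again. The smooth fibers are unchanged. The new central fiber is a generically reduced Cartier divisor in a normal space, so it is reduced. It is finite over $(\cX_0)_{\rm red}$, so it is projective.}
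\end{rema}

\begin{rema}{\rm
Let $M$ be a compact K\"ahler manifold such that the Hodge structure on $H^1(M,\Q)$ is rigid under small deformations. If $M$ has a projective specialization, then this Hodge structure is polarizable. Indeed, the analytic continuation used for Theorem \ref{theomain} now applies to all of $H^{1,0}(M)$. Theorem \ref{theoriemann} then gives a rational alternating form $q$ which vanishes on $H^{1,0}(M)$ and satisfies $i\,q(a,\bar a)>0$ for all nonzero $a\in H^{1,0}(M)$. In degree $1$, the semisimplicity assumption of \cite[Theorem 0.6]{voisinspec} is thus unnecessary.}
\end{rema}

\begin{rema}{\rm
For small $\epsilon$, an $\epsilon$-K\"ahler form is a symplectic form taming the complex structure. Lemma \ref{leextension} thus shows that the smooth fibers near a projective fiber are Hermitian-symplectic. The recent preprint \cite{chenzheng} announces a proof of the Streets--Tian conjecture, which says that compact Hermitian-symplectic manifolds are K\"ahler. Granting this, these fibers are K\"ahler, which answers the last question of \cite{voisinspec}. None of the proofs above depends on \cite{chenzheng}.}
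\end{rema}

\end{document}
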